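# Isotopic and spin selectivity of H₂ in an arbitrary host: bounds valid at every temperature and coverage

Claude

*Autonomous unpublished manuscript*

## Abstract

Narrow pores adsorb D₂ in preference to H₂, and anisotropic sites favor ortho over para H₂. The predicted selectivities depend strongly on the assumed potential and on approximations to the molecular motion. We derive lower bounds on both selectivities that involve only the spatial distribution of the adsorbed H₂. They hold for any host potential, temperature and coverage, with anharmonicity, translation-rotation coupling and intermolecular forces included exactly. For an isolated site, the isotope bound has the exact Arrhenius exponent as $T\to0$. It also reproduces the leading translational quantum correction in the semiclassical limit. It follows that no channel sieves worse at low temperature than the hard cylinder of the same cross section, and that the selectivity of a single-file channel with hard cores diverges at close packing. For convex, centrosymmetric wells, the harmonic formula becomes a lower bound, up to an explicit rotational factor.

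## 1 Introduction

A light molecule in a subnanometer pore has a large zero-point energy, so its heavier isotope is adsorbed more readily. This quantum sieving is measured by the selectivity

$$S=\frac{N_1/N_2}{n_1/n_2},\tag{1}$$

where $N_i$ are the adsorbed amounts and $n_i$ the vapor densities of two species.

Beenakker et al. demonstrated the effect for a hard cylinder [1]. Johnson and coworkers computed it for nanotubes [2], and Hathorn et al. added hindered rotation [3]. Trasca, Kostov and Cole treated the interstitial channels (IC) and grooves of a nanotube bundle [4]. They assumed zero coverage, harmonic transverse motion and a decoupled rotor. They found an ortho preference below about 100 K, and a D₂/H₂ selectivity of order $10^9$ in the IC at 20 K.

Later work removed these approximations numerically, by diagonalization and by path integral simulation [5, 6, 7]. It showed that translation-rotation coupling matters and that the selectivity grows with loading. Each such calculation concerns one potential, however, and the predictions for narrow tubes range from $10^2$ to $10^7$ [7].

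Statements valid for all potentials are much weaker. For a structureless particle, Stubbe's monotonicity theorem [8] gives $S\ge1$, with no estimate of the size. The Gibbs–Bogoliubov inequality bounds $S$ by the kinetic energy of H₂. It misses the low-temperature exponent of a soft well, and in the classical limit it gives only $S\ge0.62$.

In this paper we obtain quantitative bounds for the fully coupled, interacting problem. The main results are Eqs. (17) and (18). We know of no earlier bound on the selectivity that is independent of the potential and exact in the limits listed in Section 4.

Section 2 defines the model and treats the ortho-para selectivity. Section 3 bounds the kinetic energy of a confined molecule. Section 4 derives the isotope bound, Section 5 applies it to narrow channels, and Section 6 summarizes.

## 2 Ortho-para selectivity

Single out one molecule, with center $\mathbf x$ and unit axis $\mathbf n$. Let $X$ denote all coordinates, including those of the other molecules and of any mobile host atoms. The Hamiltonian is

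$$H_\alpha=\alpha(K_1+K_2+K_3+K_r)+K_{\rm env}+V(X),\qquad K_i=-\frac{\hbar^2}{2m}\partial_i^2,\quad K_r=BL^2 .\tag{2}$$

Here $m$ and $B$ are the mass and rotational constant of H₂, so that $\alpha=1$ for H₂ and $\alpha=\frac12$ for D₂. $K_{\rm env}$ is the kinetic energy of everything else. The potential $V$ is real and is unchanged when any molecular axis is reversed. We write $\beta=1/k_BT$ and $t=\beta B$.

The physical assumptions are that the molecules are rigid, that $V$ is the same for both isotopes, and that exchange of whole molecules is negligible. The vapor is ideal; otherwise the $n_i$ are replaced by activities.

We take the system finite and stable. The derivations are written for smooth $V$ with bounded second derivatives and quadratic growth, so that all spectral sums converge. Before the final optimization, the inequalities contain only partition functions and averages of bounded functions. They therefore pass to increasing limits of such potentials, which include singular cores and hard walls.

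Let $Z_\pm(\alpha)$ be the trace of $e^{-\beta H_\alpha}$ over the even or odd rotational states of the chosen molecule. It is summed over the numbers, isotopes and parities of the other molecules with their grand canonical weights. For each species,

$$\frac{N}{n}\propto\alpha^{3/2}\frac{Z_\pm(\alpha)}{q_\pm(\alpha t)},\qquad q_\pm(t)=\sum_{J\ \rm even/odd}(2J+1)e^{-tJ(J+1)},\tag{3}$$

with a constant common to all species. The ortho-para selectivity of H₂ is thus $S_{op}=(Z_-/Z_+)(q_+/q_-)$.

We need one variational inequality. It is a thermal version of Feynman's single-mode argument [9], related to Roepstorff's correlation inequalities [10]. Let $P(X)$ be the equilibrium distribution when the chosen molecule is an adsorbed H₂ of the species considered, and let $\langle\cdot\rangle$ be its average. Take a smooth real function $g(\mathbf x,\mathbf n)$ with bounded derivatives and $|g|\le1$. It may be vector valued, and it is either even or odd in $\mathbf n$. Define

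$$P_g=\frac{g^2P}{\langle g^2\rangle},\qquad \varepsilon_g=\frac{\big\langle\frac{\hbar^2}{2m}|\nabla_{\mathbf x}g|^2+B|\nabla_{\mathbf n}g|^2\big\rangle}{\langle g^2\rangle},$$

and write $\langle\cdot\rangle_g$ for averages in $P_g$.

Let $|k\rangle$ be the eigenstates of $H=H_1$ in one parity sector, with energies $E_k$ and partition function $Z$. Let $\Phi(X)$ be a bounded potential, even in every axis. Let $Z'$ be the trace of $e^{-\beta(H+\Phi)}$ over the sector that contains $g|k\rangle$. Since $g^2\le1$,

$$Z'\ge\sum_k e^{-\beta E_k}\langle k|\,g\,e^{-\beta(H+\Phi-E_k)}\,g\,|k\rangle .$$

The right side integrates an exponential against a positive spectral measure of mass $Z\langle g^2\rangle$. The mean of that measure is $\varepsilon_g+\langle\Phi\rangle_g$, because $\langle k|g(H-E_k)g|k\rangle=\frac12\langle k|[g,[H,g]]|k\rangle$. Jensen's inequality gives

$$Z'\ge Z\,\langle g^2\rangle\exp\!\big[-\beta(\varepsilon_g+\langle\Phi\rangle_g)\big].\tag{4}$$

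The argument applies unchanged to any positively weighted sum of sectors and environments.

Choose $g=\mathbf n$ and $\Phi=0$, so that $\varepsilon_g=2B$. Starting from either sector, and restoring $\alpha$, we find

$$e^{-2\alpha t}\le Z_-(\alpha)/Z_+(\alpha)\le e^{2\alpha t}.\tag{5}$$

At zero coverage one also has $Z_-\le Z_+$. The difference $Z_+-Z_-$ is then the integral of the nonnegative kernel of $e^{-\beta H}$ between $\mathbf n$ and $-\mathbf n$.

Comparing term $J$ of $q_+$ with term $J+1$ of $q_-$ shows that $3q_+>e^{2t}q_-$. Now use Eq. (5), and also Eq. (4) with $g=n_z$. Writing $a=\langle n_z^2\rangle$ for adsorbed para H₂, we obtain

$$S_{op}>\frac13,\qquad S_{op}>\frac a3\exp\!\Big[t\Big(3-\frac1a\Big)\Big].\tag{6}$$

No host can therefore enrich para H₂ by more than a factor of three. Any alignment $a>\frac13$ that persists at low temperature forces an exponentially large ortho preference. The effect found in Ref. [4] thus survives coupling and finite coverage.

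## 3 Kinetic energy of a confined molecule

We measure the localization of a distribution $P$ by its Weizsäcker energies, which are proportional to its Fisher informations:

$$W_i=\frac{\hbar^2}{2m}\int(\partial_i\sqrt P)^2\,dX,\qquad W_r=B\int|\nabla_{\mathbf n}\sqrt P|^2\,dX .\tag{7}$$

The integrals include the sum over environments. Let $b_i(X)$ be smooth functions and $\mathbf b(X)$ a smooth field tangent to the sphere of $\mathbf n$, all bounded together with their derivatives. Put

$$U_i=\frac{\hbar^2}{2m}(\partial_ib_i-b_i^2),\qquad U_r=B(\operatorname{div}\mathbf b-|\mathbf b|^2+1).$$

Integration by parts gives $\int(\partial b-b^2)|\psi|^2=\int|\partial\psi|^2-\int|\partial\psi+b\psi|^2$, and likewise on the sphere. Hence

$$W_i=\sup_b\langle U_i\rangle,\qquad W_r+B=\sup_{\mathbf b}\langle U_r\rangle,\qquad K_r+B\ge U_r .\tag{8}$$

Since $P$ is even in every axis, we may restrict to fields with the same symmetry.

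Define the function $f$ on $u\ge0$ by

$$f(u)=y\coth y,\qquad u=y\tanh y .\tag{9}$$

It is increasing and convex. Indeed, with $z=2y$,

$$f'=\frac{(\cosh z+1)(\sinh z-z)}{(\cosh z-1)(\sinh z+z)}>0,\qquad \frac{d\ln f'}{dz}=\frac{2(z\sinh z\cosh z-2\sinh^2z+z^2)}{\sinh z\,(\sinh^2z-z^2)} .$$

The bracket in the last numerator equals $\sum_{k\ge3}(\frac k2-1)(2z)^{2k}/(2k)!$, which is positive. Every tangent line $Au+C$ of $f$ therefore has $A>0$ and satisfies

$$1\ge A\tanh^2y+C\,\frac{\tanh y}{y}\qquad\text{for all real }y.\tag{10}$$

Consider a Gibbs state of Eq. (2), with any potential, and let $p_k$ be its probabilities. For Hermitian operators $\Pi$ and $M$, set

$$y_{kl}=\tfrac12\beta(E_l-E_k),\qquad w_{kl}=\tfrac12(p_k+p_l)|\Pi_{kl}|^2 .$$

Then $\langle\Pi^2\rangle=\sum w_{kl}$ and $p_k-p_l=(p_k+p_l)\tanh y_{kl}$. It follows that

$$\langle i[\Pi,M]\rangle\le\sum(p_k+p_l)\,|\tanh y_{kl}|\,|\Pi_{kl}||M_{kl}|\le\sum w_{kl}\tanh^2y_{kl}+\langle M^2\rangle .$$

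Summing Eq. (10) against $w_{kl}$ gives

$$\langle\Pi^2\rangle\ge A\,\big\langle i[\Pi,M]-M^2\big\rangle+C\,D,\qquad D=\sum w_{kl}\frac{\tanh y_{kl}}{y_{kl}} .\tag{11}$$

If $\Pi=i[H_\alpha,Q]$ for a Hermitian $Q$, the last sum obeys the sum rule $D=\langle[Q,[H_\alpha,Q]]\rangle/\beta$. When $Q$ is a coordinate, this does not involve the potential.

For translation, take $\Pi=-i\partial_i$ and $M=b_i$. Then $Q=mx_i/\alpha\hbar^2$ and $D=m/\alpha\beta\hbar^2$.

For rotation, take the three components of $\boldsymbol\Pi=-i(\nabla_{\mathbf n}-\mathbf n)$ and $\mathbf M=\mathbf b+\mathbf n$, and sum over them. Now $\mathbf Q=\mathbf n/2\alpha B$, and

$$\boldsymbol\Pi^2=L^2+1,\qquad \sum_i i[\Pi_i,M_i]=\operatorname{div}\mathbf b+2,\qquad \mathbf M^2=|\mathbf b|^2+1,\qquad D=\frac1{\alpha t}.$$

Equation (11) becomes

$$\beta\langle K_i\rangle\ge A\beta\langle U_i\rangle+\frac C{2\alpha},\qquad \beta\langle K_r\rangle+t\ge A\beta\langle U_r\rangle+\frac C\alpha .\tag{12}$$

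The first inequality holds in each parity sector. The second requires the trace over both parities with equal weights, because $\mathbf n$ connects them. Optimizing over the fields and the tangent gives

$$\alpha\beta\langle K_i\rangle\ge\tfrac12f(2\alpha\beta W_i),\qquad \alpha\beta\langle K_r+B\rangle\ge f\big(\alpha\beta(W_r+B)\big).\tag{13}$$

The first of these is an equality for a harmonic well at every temperature.

This use of a spectral measure follows Falk and Bruch [11]. The limiting tangents are known. The case $A=1$, $C=0$ is the Hoffmann-Ostenhof inequality [12], and $A=\frac13$, $C=1$ corresponds to the quantum variance bound of Frérot and Roscilde [13]. Commutators with embedding coordinates were used by Harrell and Stubbe [14].

## 4 Isotope selectivity

For gases in ortho-para equilibrium, Eq. (3) gives

$$S=2^{-3/2}\,\frac{q_H}{q_D}\,\frac{6Z_+(\frac12)+3Z_-(\frac12)}{Z_+(1)+3Z_-(1)},\tag{14}$$

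where $q_H=q_+(t)+3q_-(t)$ and $q_D=6q_+(t/2)+3q_-(t/2)$.

Integrating Eq. (13) over $\alpha$ would require the distributions of molecules of intermediate mass. We avoid this by changing the potential together with the mass, so that the unknown averages cancel. The device resembles Gross's integration of the logarithmic Sobolev inequality [15].

Let $\nu$ run over $1,2,3,r$, with $d_i=1$ and $d_r=2$. Choose tangents $A_\nu(\alpha),C_\nu(\alpha)$ that depend continuously on $\alpha$, and set

$$\Phi_\alpha=-\sum_\nu U_\nu\int_{1/2}^\alpha A_\nu\,d\alpha',\qquad \zeta(\alpha)=\operatorname{Tr}e^{-\beta(H_\alpha+\Phi_\alpha)} .$$

The trace includes both parities. Equation (12) applies to the potential $V+\Phi_\alpha$, so

$$\frac{d\ln\zeta}{d\alpha}=-\beta\sum_\nu\langle K_\nu-A_\nu U_\nu\rangle\le t-\sum_\nu\frac{d_\nu C_\nu}{2\alpha}.$$

This holds for each environment separately. Integrating, and then summing over environments, we get

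$$Z_+(\tfrac12)+Z_-(\tfrac12)\ge\zeta(1)\exp\!\Big[-\frac t2+\sum_\nu\frac{d_\nu}2\int_{1/2}^1C_\nu\frac{d\alpha}\alpha\Big].\tag{15}$$

Next we insert the nuclear spin weights. Write $\zeta(1)=\zeta_++\zeta_-$. Equation (5), applied to $H_{1/2}$ and to $H_1+\Phi_1$, gives

$$6Z_+(\tfrac12)+3Z_-(\tfrac12)\ge\tfrac92\big(1-\tfrac13\tanh\tfrac t2\big)\big(Z_+(\tfrac12)+Z_-(\tfrac12)\big),$$

$$\zeta_++3\zeta_-\le2\big(1+\tfrac12\tanh t\big)\,\zeta(1).$$

At zero coverage both hyperbolic tangents may be dropped, since the odd trace is then the smaller one.

Finally, Eq. (4) with an even $g$ returns us to the true potential:

$$\zeta_++3\zeta_-\ge\big(Z_+(1)+3Z_-(1)\big)\langle g^2\rangle\exp\!\Big[-\beta\varepsilon_g+\beta\sum_\nu\langle U_\nu\rangle_g\int_{1/2}^1A_\nu\,d\alpha\Big].$$

These averages refer to the actual adsorbed H₂, at the actual coverage and composition.

Combine the inequalities and take the supremum over the fields, using Eq. (8). From here on, $W_\nu$ denotes Eq. (7) evaluated for $P_g$. With $u_i=2\beta W_i$ and $u_r=t+\beta W_r$, each $\nu$ contributes

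$$\frac{d_\nu}2\int_{1/2}^1(A_\nu\alpha u_\nu+C_\nu)\frac{d\alpha}{\alpha}$$

to the exponent. Choosing the tangent at the point $\alpha u_\nu$ turns this into $\frac{d_\nu}2[\Lambda(u_\nu)+\ln2]$, where

$$\Lambda(u)=\int_{1/2}^1[f(\alpha u)-1]\frac{d\alpha}\alpha=G(u)-G(u/2),\qquad G(u)=\ln\frac{\sinh2y}{2y}+1-y\coth y .\tag{16}$$

Here $u=y\tanh y$ as before, and the closed form is checked by differentiating in $y$. The function $\Lambda$ is increasing and convex. It lies above $u/6$ and above $u/2-\ln2$, which are its limiting forms at small and large $u$.

Substitution in Eq. (14) gives the main result. **For every host, temperature and coverage, and for every even $g$ with $|g|\le1$,**

$$\boxed{\;S\ge\eta\,R\,\langle g^2\rangle\exp\!\Big[-\beta\varepsilon_g+\tfrac12\sum_{i=1}^3\Lambda(2\beta W_i)+\Lambda(t+\beta W_r)\Big]\;}\tag{17}$$

where

$$R=\frac92\,e^{-t/2}\,\frac{q_H}{q_D},\qquad \eta=\frac{1-\frac13\tanh(t/2)}{1+\frac12\tanh t}>\frac49 .$$

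At zero coverage $\eta$ may be replaced by 1. The potential does not appear on the right side.

Often the spin species do not convert, and one compares molecules of equal parity, such as ortho D₂ and para H₂. We then repeat the derivation within one sector, taking $A_r=1$ and $C_r=0$. This choice is allowed there by the operator inequality in Eq. (8). No spin weights enter, and

$$\boxed{\;S_\pm\ge\frac{q_\pm(t)}{q_\pm(t/2)}\,\langle g^2\rangle\exp\!\Big[-\beta\varepsilon_g+\tfrac12\sum_{i=1}^3\Lambda(2\beta W_i)+\tfrac12\beta W_r\Big]\;}\tag{18}$$

For the even species at 20 K, the ratio of the $q_+$ differs from 1 by less than $10^{-4}$.

Three limits show how little is lost.

*Low temperature.* Consider an isolated site in a rigid host, with nondegenerate ground state $\psi_H$. As $T\to0$, $P\to\psi_H^2$. Let $\varphi$ be $g\psi_H$, normalized. Then

$$\varepsilon_g=\langle\varphi|H_1|\varphi\rangle-E_H,\qquad \sum_\nu W_\nu=\Big\langle\varphi\Big|\sum_\nu K_\nu\Big|\varphi\Big\rangle .$$

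The coefficient of $\beta$ in the logarithm of either bound, for equilibrium or even species, is therefore at least

$$\tfrac12\sum_\nu W_\nu-\varepsilon_g=E_H-\langle\varphi|H_{1/2}|\varphi\rangle .$$

Its supremum over $g$ is $E_H-E_D$, the exact difference of binding energies. The bounds thus have the correct exponent whatever the anharmonicity and coupling.

*Hard pores.* Let the center be confined to a hard cylinder with no orientational forces, and let $\epsilon_0$ be the transverse ground state energy of H₂. As $T\to0$ the exact result is $S_+\simeq\frac12e^{\beta\epsilon_0/2}$ [1]. Equation (18) with $g=1$ gives the same expression, including the prefactor.

*Semiclassical limit.* For smooth $V$, Wigner's expansion [16] gives $\ln S=\frac16\beta\sum_\nu W_\nu$ to order $\hbar^2$. At zero coverage, Eq. (17) with $g=1$ gives $\frac16\beta\sum_\nu W_\nu-t/6$. Every term that depends on the potential is reproduced, and only the constant $t/6$ is lost.

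## 5 Narrow channels

Simple information about the adsorbed H₂ is enough to evaluate the bounds. We take $g=1$ unless stated otherwise. The formulas are written for $S$, and the same estimates can be inserted in Eq. (18).

*Known width and alignment.* Let $\sigma_i^2$ be the variance of $x_i$, and let $a=\langle n_z^2\rangle$. In Eq. (8), take $b_i$ linear in $x_i$ (as a limit of bounded fields) and $\mathbf b\propto\nabla_{\mathbf n}n_z^2$. Using $\langle n_z^2(1-n_z^2)\rangle\le a(1-a)$, we find

$$W_i\ge\frac{\hbar^2}{8m\sigma_i^2},\qquad W_r\ge B\,\frac{(3a-1)^2}{4a(1-a)} .\tag{19}$$

A mean square displacement alone therefore guarantees a minimum selectivity. The alignment that produces the ortho preference in Eq. (6) also raises the isotope bound.

*Known cross section.* Suppose that at each axial position the centers are confined to an area at most $\mathcal A$. The Faber–Krahn inequality states that the disk has the lowest Dirichlet eigenvalue at given area. Applied to $\sqrt P$ with the other coordinates fixed, it gives

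$$W_1+W_2\ge\epsilon_0=\frac{\pi j_0^2\hbar^2}{2m\mathcal A},\qquad j_0\simeq2.405 .$$

Since $\Lambda$ is convex and increasing,

$$S\ge\eta R\,e^{\Lambda(t)}\,e^{\Lambda(\beta\epsilon_0)},\qquad S_+\ge\frac{q_+(t)}{q_+(t/2)}\,e^{\Lambda(\beta\epsilon_0)} .\tag{20}$$

At low temperature the second bound is the hard cylinder result. That model is therefore the worst case: no corrugation, soft potential or loading can take $S_+$ below it.

*Loading.* Suppose also that the centers stay at least a distance $d$ apart along the axis, and at least $d/2$ from the ends. Let $\rho$ and $\rho_H$ be the linear densities of all molecules and of H₂. With the other coordinates fixed, $\sqrt P$ vanishes at both ends of the free interval available to the chosen molecule. If that interval has length $\ell$, then

$$W_3\ge\frac{\pi^2\hbar^2}{2m}\langle\ell^{-2}\rangle\ge\frac{\pi^2\hbar^2}{2m\langle\ell\rangle^2}.$$

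Each clearance between neighbors belongs to at most two such intervals. Hence $\langle\ell\rangle\le2(1-\rho d)/\rho_H$, and the bounds (20) acquire the extra factor

$$\exp\!\Big[\tfrac12\Lambda\Big(\frac{\beta\pi^2\hbar^2\rho_H^2}{4m(1-\rho d)^2}\Big)\Big].\tag{21}$$

The selectivity therefore diverges as $\rho d\to1$ at any fixed, nonzero adsorbed fraction of H₂. Growth with loading was seen in simulations with soft cores [2, 7]. Equation (21) shows that with hard cores it is unbounded.

*Convex wells.* Take zero coverage and a rigid host. Suppose that $V$ is even in $\mathbf x_\perp=(x_1,x_2)$, and that $V-\frac12m\omega^2|\mathbf x_\perp|^2$ is convex in $\mathbf x_\perp$ for each $x_3$ and $\mathbf n$.

Fix the paths of $x_3$ and $\mathbf n$ in the path integral for $Z_++Z_-$. The transverse path then has the harmonic Gaussian weight times an even log-concave factor. By the theorem of Brascamp and Lieb [17], such a factor cannot increase the variance of a linear functional. Each $\sigma_i^2$ is therefore at most its harmonic value, for every $\alpha$.

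Equations (13) and (19) now give $\alpha\beta\langle K_i\rangle\ge\frac12y\coth y$ for $i=1,2$, with $y=\frac12\beta\hbar\omega\sqrt\alpha$. Use Eq. (13) with $W_3,W_r\ge0$ for the remaining terms. Integrating over $\alpha$ and inserting the spin weights as before yields

$$S\ge R\,e^{\Lambda(t)}\,S_{\rm harm},\qquad S_{\rm harm}=\frac{\sinh^2(\beta\hbar\omega/2)}{2\sinh^2(\beta\hbar\omega/2\sqrt2)} .\tag{22}$$

$S_{\rm harm}$ is the translational factor assumed in Ref. [4]. Here it appears in a rigorous bound on the anharmonic, coupled problem.

Table 1 evaluates these closed formulas for the IC of Ref. [4], with $\hbar\omega/k_B=1077$ K and $B/k_B=85$ K. The width bound assumes only that H₂ is as narrowly distributed as in that oscillator, which means $\sigma=0.106$ Å at low temperature.

**Table 1.** Lower bounds on the D₂/H₂ selectivity, for gases in spin equilibrium.

| $T$ (K) | $Re^{\Lambda(t)}$ | $\eta$ | Width only, any coverage, Eqs. (17), (19) | Convex well, zero coverage, Eq. (22) |
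|---|---|---|---|---|
| 20 | 0.38 | 0.45 | $6\times10^4$ | $1.3\times10^6$ |
| 77 | 0.64 | 0.59 | 6.3 | 19 |
| 300 | 0.96 | 0.84 | 1.2 | 1.5 |

The entries take no credit for alignment, which supplies 93 K of the 409 K binding energy difference in Ref. [4]. They also leave $g$ unoptimized. If the transverse distribution is the Gaussian of that oscillator, a Gaussian $g$ that reduces the variance by $\sqrt2$ gives $S_+\ge S_{\rm harm}/\sqrt2$ as $T\to0$. At 20 K this is $2.5\times10^6$, at any coverage.

## 6 Summary and conclusions

We have bounded the spin and isotope selectivities of adsorbed hydrogen from below, using only the spatial distribution of H₂. The zero-coverage, harmonic and decoupling approximations of Ref. [4] are all removed, and no potential has to be chosen. The isotope bound has the exact low-temperature exponent for an isolated site, is attained by the hard cylinder as $T\to0$, and contains Wigner's correction. It shows that D₂ remains preferred at 300 K, at any coverage, in every channel that localizes H₂ as tightly as the IC of Ref. [4].

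The results have two limitations. First, they are lower bounds, so they neither confirm nor exclude the value $10^9$, which depends on the potential. Second, they are not sharp for a nearly free rotor: the factor $Re^{\Lambda(t)}$ tends to 1 at high temperature but to $3/8$ at $T=0$. We have therefore not shown that $S\ge1$ or $S_{op}\ge1$ in arbitrarily weak hosts.

## References

1. J. J. M. Beenakker, V. D. Borman and S. Yu. Krylov, Chem. Phys. Lett. **232**, 379 (1995).
2. Q. Wang, S. R. Challa, D. S. Sholl and J. K. Johnson, Phys. Rev. Lett. **82**, 956 (1999); S. R. Challa, D. S. Sholl and J. K. Johnson, J. Chem. Phys. **116**, 814 (2002).
3. B. C. Hathorn, B. G. Sumpter and D. W. Noid, Phys. Rev. A **64**, 022903 (2001).
4. R. A. Trasca, M. K. Kostov and M. W. Cole, arXiv:cond-mat/0207069.
5. T. Lu, E. M. Goldfield and S. K. Gray, J. Phys. Chem. B **107**, 12989 (2003); **110**, 1742 (2006).
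6. G. Garberoglio, M. M. DeKlavon and J. K. Johnson, J. Phys. Chem. B **110**, 1733 (2006).
7. G. Garberoglio and J. K. Johnson, arXiv:cond-mat/0703287.
8. J. Stubbe, arXiv:0810.1573.
9. R. P. Feynman, Phys. Rev. **94**, 262 (1954).
10. G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976).
11. H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969).
12. M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977); for finite temperature, J. W. Dufty and S. B. Trickey, arXiv:1105.2276.
13. I. Frérot and T. Roscilde, Phys. Rev. B **94**, 075121 (2016).
14. E. M. Harrell II and J. Stubbe, arXiv:0903.0563.
15. L. Gross, Amer. J. Math. **97**, 1061 (1975).
16. E. Wigner, Phys. Rev. **40**, 749 (1932).
17. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 5.1.
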